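# A short real-space proof of the decay of interatomic force constants in the reduced Hartree–Fock model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancès, Levitt and Thomas proved that the force constants of a reduced Hartree–Fock crystal decay exponentially at positive temperature, and have dipole–dipole asymptotics in an insulator at zero temperature. We give an elementary proof of both statements, without Bloch decomposition. At positive temperature the linearized equation is coercive on $H^1$, which gives exponential decay at once. In an insulator it becomes coercive after adding a cell-averaging term. Removing that term is a scalar convolution equation on the lattice, and yields an exact formula for the force constants.

## 1. Introduction

### Setting

We use the setting of [1]. Let $\mathbb L\subset\mathbb R^3$ be a lattice, $\mathbb L^*$ its reciprocal lattice, and $\Omega$ a unit cell, which we take to be a parallelepiped. The nucleus $(R,s)$, with $R\in\mathbb L$ and $1\le s\le N_{\rm at}$, has charge density $Z_s\,m(\cdot-R-\tau_s)$, where $m\in C_c^\infty$. Let $V_{\rm per}$ and $\mu^0$ be the self-consistent potential and Fermi level of the perfect crystal, and put
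$$h=-\tfrac12\Delta+U,\qquad U=V_{\rm per}-\mu^0 .$$
There are two cases:

* $T>0$ and $f(t)=(1+e^{t/T})^{-1}$;
* $T=0$, $f=\mathbf 1_{(-\infty,0]}$ and $0\notin\sigma(h)$ (an insulator).

We use only that $U$ is real, periodic and bounded. To see boundedness, note that $f(h)^{1/2}$ maps $L^2$ into $H^2\subset L^\infty$. So the density $\operatorname{den}f(h)$ is bounded, and hence so is the solution $V_{\rm per}$ of the periodic Poisson equation.

A displacement $d=(d_{Rs})$, small in $\ell^1$, changes the nuclear density by
$$\nu^d=\sum_{R,s}Z_s\big[m(\cdot-R-\tau_s-d_{Rs})-m(\cdot-R-\tau_s)\big].$$
As in [1], the induced potential $V^d$ is defined as the unique small solution of
$$-\tfrac1{4\pi}\Delta V=\rho(V)-\nu^d,\qquad \rho(V):=\operatorname{den}f(h+V)-\operatorname{den}f(h). \tag{1}$$
It is sought in $L^2$ if $T>0$, and in $\dot H^1=\{u\in L^6:\nabla u\in L^2\}$ if $T=0$ [2, 3, 4]. The forces and the force constants are
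$$F^d_{Rs}=Z_s\int\nabla m(x-R-\tau_s-d_{Rs})\,(V_{\rm per}+V^d)(x)\,dx,\qquad C_{Rs,R's'}=\frac{\partial F^d_{Rs}}{\partial d_{R's'}}\Big|_{d=0}.$$

**Theorem** ([1, Theorems 3.1 and 3.2]).

**(a)** *If $T>0$, there is $\eta>0$ such that $|C_{Rs,R's'}|\lesssim e^{-\eta|R-R'|}$ for all $R,R',s,s'$.*

**(b)** *If $T=0$, there are a positive definite matrix $\epsilon_{\rm M}$ and matrices $Z_s^\star\in\mathbb R^{3\times3}$ such that*
$$C_{Rs,R's'}=-(Z_s^\star)^{\mathsf T}\,\nabla^2\Phi_{\rm M}(R-R'+\tau_s-\tau_{s'})\,Z^\star_{s'}+O(|R-R'|^{-4}),$$
*where $\Phi_{\rm M}(x)=(\det\epsilon_{\rm M})^{-1/2}(x\cdot\epsilon_{\rm M}^{-1}x)^{-1/2}$.*

### Previous work

The dipole–dipole law is classical in physics [5]. The only rigorous proof of the theorem that I know is in [1]. It builds on the work of Cancès–Deleurence–Lewin [2] and Cancès–Lewin [3] on insulators. It also builds on Levitt [4], who proved screening for $T>0$ and noted that the screened Coulomb kernel then decays exponentially. Lahbabi [6] obtained real-space decay estimates for the short-range Yukawa interaction.

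The proof in [1] works with the Bloch fibers of the screened Coulomb operator. For (a), it takes their invertibility and analyticity from [4]. For (b), it expands the Adler–Wiser formula to second order in the quasi-momentum and inverts the resulting operator matrix, using lemmas from [2, 3]. It then splits the singularity into homogeneous terms, and transforms these using regularizations of the distributions $|q|^{-2N}$.

### What is new

The proof below uses none of those steps. It rests on three observations.

1. Only three facts about the susceptibility are needed: it is local, it has a sign, and its action on constants is explicit.
2. One identity, (6), turns these facts into coercivity at both temperatures. This proves (a), even without periodicity.
3. An insulator differs from an exponentially screening medium by a *scalar* lattice convolution equation. This gives the exact formula (13). The matrices $\epsilon_{\rm M}$ and $Z_s^\star$ appear as second and first moments of exponentially decaying sequences.

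No operator is expanded in the quasi-momentum. From [1–4] we take only the definition of $V^d$. Even its differentiability, which [1] quotes from [2–4], is proved here in a short appendix. Section 5 checks that our constants are those of [1].

The individual tools are known. The contour representation of $f(h)$ is used in [2–4], and Lemma 1 is the Combes–Thomas argument [7]. Producing a mass by adding block averages is Bałaban's device from lattice field theory [8, 9]. Lemma 4 is a standard kernel estimate.

**Notation.** We write $(u,v)=\int uv$, without complex conjugation. We often use
$$\|u(\cdot+y)-u\|_2\le|y|\,\|\nabla u\|_2. \tag{2}$$

## 2. The linearized equation

**Lemma 1.** *Let $L=\gamma\Delta+w+S$, where $\gamma$ is a constant, $w\in L^\infty$, and $S$ has a kernel with $|S(x,y)|\le k(x-y)$ and $\int e^{\eta_0|x|}k<\infty$ for some $\eta_0>0$. Suppose that $L:H^1\to H^{-1}$ is invertible and $\|L^{-1}\|\le M$. Then for all small $\eta>0$, depending only on $\gamma,k,M$, and all $x,y\in\mathbb R^3$,*
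$$|(g,L^{-1}g')|\le 2M\,e^{-\eta|x-y|}\,\|e^{\eta|\cdot-x|}g\|_2\,\|e^{\eta|\cdot-y|}g'\|_2 .$$

*Proof.* The function $\varphi=\eta\min(|\cdot-y|,|x-y|)$ is bounded and $\eta$-Lipschitz. Put $L_\varphi=e^\varphi Le^{-\varphi}$. This conjugation replaces $\nabla$ by $\nabla-\nabla\varphi$ and leaves $w$ unchanged. It changes $S$ by an operator of norm at most $\int k(t)(e^{\eta|t|}-1)\,dt$. Hence $\|L_\varphi-L\|_{H^1\to H^{-1}}\le 1/(2M)$ for small $\eta$, and $\|L_\varphi^{-1}\|\le2M$. Now write
$$(g,L^{-1}g')=(e^{-\varphi}g,\,L_\varphi^{-1}e^{\varphi}g'),$$
and use $\eta|x-y|-\eta|\cdot-x|\le\varphi\le\eta|\cdot-y|$. ∎

In the next lemma, $-K$ is the susceptibility $\chi_0$ of [1].

**Lemma 2.** *For small real $V\in L^\infty$ we have $\rho(V)=-KV+O(\|V\|_\infty^2)$ in $L^\infty$. The operator $K$ has a real symmetric kernel, commutes with lattice translations, and satisfies:*

1. *$|K(x,y)|\le k(x-y)$, where $k(x)=\mathrm{const}\cdot(1+|x|^{-2})e^{-2\eta|x|}$ for some $\eta>0$;*
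2. *$K\ge0$ on $L^2$;*
3. *the function $\kappa:=K1$ vanishes if $T=0$, and is bounded below by a positive constant if $T>0$.*

*Proof.* Let $E=\|U\|_\infty+1$. We choose a positively oriented contour $\Gamma$ and a measure $\mu$ on it.

* If $T=0$, then $\Gamma$ is the circle with diameter $[-E,0]$, and $d\mu=dz/2\pi i$.
* If $T>0$, then $\Gamma$ bounds the sector $|\operatorname{Im}z|\le T(1+\operatorname{Re}z/E)$, and $d\mu=f(z)\,dz/2\pi i$. On this sector $f$ has no poles and decays exponentially.

In both cases $|\mu|$ has finite moments of all orders, and there is $\delta>0$ with $|z-t|\ge2\delta(1+|t|)$ for $z\in\Gamma$ and $t\in\sigma(h)$. So $G_z=(z-h)^{-1}$ is bounded from $H^{-1}$ to $H^1$, uniformly on $\Gamma$. For $\|V\|_\infty\le\delta$, the resolvent $G_z^V=(z-h-V)^{-1}$ has norm at most $1/\delta$ on $L^2$, and Cauchy's formula gives $f(h+V)=\int G_z^V\,d\mu(z)$.

*Locality.* The operator $Y=(1-\frac12\Delta)^{-1}$ is convolution with $Y(x)=e^{-\sqrt2|x|}/(2\pi|x|)\in L^2$. Put $w=U-z-1$ and $Y_x=Y(\cdot-x)$. The resolvent identity, applied twice to $h-z=Y^{-1}+w$, shows that $G_z$ has the symmetric kernel
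$$G_z(x,y)=-Y(x-y)+\big(Y_x,(w+wG_zw)Y_y\big).$$
Thus $G_{z,x}:=G_z(x,\cdot)\in L^2$ depends continuously on $x$. Lemma 1 for $L=z-h$ gives
$$|G_z(x,y)|\lesssim(1+|z|)^2\,(1+|x-y|^{-1})\,e^{-\eta|x-y|},$$
and so
$$\int|G_z(x,y)|^2\,d|\mu|(z)\le k(x-y). \tag{3}$$
For a bounded operator $S$, the density of $G_zSG_z$ is $x\mapsto(G_{z,x},SG_{z,x})$. The identity $G^V_z=G_z+G_zVG_z+G_zVG_z^VVG_z$ therefore gives $\rho(V)=-KV+N(V)$, where
$$K(x,y)=-\int G_z(x,y)^2\,d\mu,\qquad N(V)(x)=\int\big(VG_{z,x},\,G_z^V\,VG_{z,x}\big)\,d\mu. \tag{4}$$
The kernel $K$ is real by the symmetry $z\mapsto\bar z$. Item 1 and the bound $\|N(V)\|_\infty\lesssim\|V\|_\infty^2$ follow from (3). In particular $K$ is bounded on every $L^p$.

*Sign.* For real $u\in C_c^\infty$, the operator $uG_z$ is Hilbert–Schmidt and $-(u,Ku)=\int\operatorname{Tr}[(uG_z)^2]\,d\mu$. Let $P=\mathbf 1(h\le n)$ and $S=PuP$. Left and right multiplication by $h$ are commuting self-adjoint operators on the space of Hilbert–Schmidt operators on $\operatorname{Ran}P$. Let $\omega\ge0$ be their joint spectral measure in the vector $S$. Then
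$$\int\operatorname{Tr}[(SG_z)^2]\,d\mu=\iint\!\!\int\frac{d\mu(z)}{(z-t)(z-t')}\,d\omega(t,t')=\iint\frac{f(t)-f(t')}{t-t'}\,d\omega\le0,$$
because $f$ is nonincreasing. (On the diagonal the quotient is $f'(t)$.) As $n\to\infty$, $SG_z=P(uG_z)P\to uG_z$ in Hilbert–Schmidt norm. Dominated convergence gives item 2.

*Constants.* We have $\kappa=-\operatorname{den}\int G_z^2\,d\mu=\operatorname{den}(-f'(h))$. If $T=0$, then $f'=0$ on $\sigma(h)$. If $T>0$, then $-f'(t)\gtrsim e^{-t/T}$ on $\sigma(h)$, and the Feynman–Kac formula gives
$$\kappa(x)\gtrsim e^{-h/T}(x,x)\ge e^{-E/T}(T/2\pi)^{3/2}.\qquad∎$$

The linearization of (1) is $AV=-\nu^d$, where
$$A=-\tfrac1{4\pi}\Delta+K .$$
Put $X=H^1$ if $T>0$, and $X=\dot H^1$ with norm $\|\nabla u\|_2$ if $T=0$. In both cases $X\subset L^6$.

**Lemma 3.** *The operator $A:X\to X^*$ is bounded and coercive, hence invertible.*

*Proof.* Let $u\in C_c^\infty$ be real. Since $K\ge0$,
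$$\|\nabla u\|_2^2\le4\pi(u,Au). \tag{5}$$
Since $K$ is symmetric,
$$(u,Ku)=\int\kappa u^2-\frac12\iint K(x,y)\,\big(u(x)-u(y)\big)^2\,dx\,dy. \tag{6}$$
By (2), the double integral is at most $\|\nabla u\|_2^2\int|y|^2k(y)\,dy$ in absolute value. Thus
$$(u,Au)=\int\kappa u^2+O(\|\nabla u\|_2^2).$$
Together with (5), this shows that $(u,Au)$ is comparable to $\int\kappa u^2+\|\nabla u\|_2^2$. By Lemma 2, that is comparable to $\|u\|_X^2$. Conclude by density and Lax–Milgram. ∎

The inverse $W=A^{-1}$ is the screened Coulomb operator. As expected,
$$V^d=-W\nu^d+O(\|d\|_{\ell^1}^2)\quad\text{in }X\cap L^\infty; \tag{7}$$
this is proved in the appendix. Put $g_{s\alpha}=Z_s\,\partial_\alpha m(\cdot-\tau_s)$. Then
$$\nu^d=-\sum_{R,s,\alpha} d_{Rs\alpha}\,g_{s\alpha}(\cdot-R)+O(\|d\|^2_{\ell^1})\quad\text{in }L^1\cap L^\infty .$$
So $F^d_{Rs}$ is differentiable at $d=0$, and for $(R,s)\ne(R',s')$,
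$$[C_{Rs,R's'}]_{\alpha\beta}=\big(g_{s\alpha}(\cdot-R),\,W\,g_{s'\beta}(\cdot-R')\big). \tag{8}$$
For $(R,s)=(R',s')$ there is one more term, $-\int V_{\rm per}\,\partial_\beta g_{s\alpha}$, which does not depend on $R$.

## 3. Proof of (a)

By Lemma 3, $A:H^1\to H^{-1}$ is invertible. Apply Lemma 1 to (8), with $L=A$, $x=R$ and $y=R'$. ∎

Periodicity played no role in these estimates. Thus $W$ decays exponentially for every bounded $U$, at a rate that depends only on $T$ and $\|U\|_\infty$.

## 4. Proof of (b)

Let $T=0$. For a sequence $a$ on $\mathbb L$, put $\hat a(q)=\sum_R a(R)e^{-iq\cdot R}$. Write $\langle\,\cdot\,\rangle$ for the mean over $q\in\mathbb R^3/\mathbb L^*$.

### Step 1. Add cell averages

Let $e_R=|\Omega|^{-1}\mathbf 1_{\Omega+R}$, and define $J:\ell^2(\mathbb L)\to L^2$ by $Ja=\sum_Ra(R)e_R$. Then $J^*u$ is the sequence of cell averages of $u$. Set
$$B=A+JJ^* .$$
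By (5) and the Poincaré inequality on each cell, $B$ is coercive on $H^1$. The kernel of $JJ^*$ is bounded and has finite range. So Lemma 1 applies to $B$.

For $g\in L^2$, define the sequence $g^\sharp=J^*B^{-1}g$. By the definition of $B$,
$$A\,B^{-1}g=g-Jg^\sharp . \tag{9}$$
If $g$ has compact support, Lemma 1 shows that the $L^2$ norm of $v=B^{-1}g$ on $\Omega+R$ decays exponentially in $R$. So $v\in L^1$, and $g^\sharp$ decays exponentially.

Now integrate (9). We have $\int Kv=\int\kappa v=0$. Also $\Delta v\in L^1$ by (9), so $\int\Delta v=0$. Therefore
$$\sum_Rg^\sharp(R)=\int g. \tag{10}$$
In words: up to a short-range potential, the charge $g$ acts like the lattice charge $g^\sharp$, which has the same total.

### Step 2. A scalar symbol

Let $p=e_0^\sharp$, that is, $p(R)=(e_R,B^{-1}e_0)$. This sequence is real, even and exponentially decaying, and $\sum p=1$ by (10). By periodicity, $(Ja)^\sharp=p*a$. Define
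$$\lambda(q)=1-\hat p(q),\qquad \epsilon_{\rm M}=\frac{2\pi}{|\Omega|}\sum_Rp(R)\,RR^{\mathsf T}.$$
Then $\lambda$ is smooth, and
$$\lambda(q)=\sum_Rp(R)(1-\cos q\cdot R)=\frac{|\Omega|}{4\pi}\,q\cdot\epsilon_{\rm M}q+O(|q|^4). \tag{11}$$

We claim that *$\lambda$ vanishes only on $\mathbb L^*$, and $\epsilon_{\rm M}\ge I$.*

Take a real $a\in\ell^2$ and put $u=B^{-1}Ja$. Then $J^*u=p*a$, and $Au=J(a-p*a)$ by (9). Let $R\in\mathbb L$. Since $\|J^*\|^2=|\Omega|^{-1}$, inequalities (2) and (5) give
$$\big\|J^*\big(u(\cdot+R)-u\big)\big\|_{\ell^2}^2\le\frac{4\pi|R|^2}{|\Omega|}\,(u,Au).$$
By Parseval's identity, this reads
$$\big\langle|e^{iq\cdot R}-1|^2\,\hat p^{\,2}\,|\hat a|^2\big\rangle\le\frac{4\pi|R|^2}{|\Omega|}\,\big\langle\hat p\,\lambda\,|\hat a|^2\big\rangle .$$
Both multipliers of $|\hat a|^2$ are even and continuous, and $\hat a$ can be any real even $L^2$ function. Hence
$$|e^{iq\cdot R}-1|^2\,\hat p(q)^2\le\frac{4\pi|R|^2}{|\Omega|}\,\hat p(q)\,\lambda(q)\qquad\text{for all }q .$$
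If $\lambda(q)=0$, then $\hat p(q)=1$, so $e^{iq\cdot R}=1$ for all $R$, that is, $q\in\mathbb L^*$. Comparing the second-order terms at $q=0$ gives $(q\cdot R)^2\le|R|^2\,q\cdot\epsilon_{\rm M}q$. Lattice directions are dense in the sphere, so $\epsilon_{\rm M}\ge I$. This proves the claim.

### Step 3. Remove the cell averages

Let $g=g_{s\alpha}$ and $g'=g_{s'\beta}$. Define $Z_s^\star$ to be the real matrix whose $\alpha$-th column is
$$b_{s\alpha}=-\sum_RR\;g_{s\alpha}^\sharp(R),$$
and write $b=b_{s\alpha}$, $b'=b_{s'\beta}$. Both $g$ and $g'$ have integral zero, so (10) gives
$$\widehat{g^\sharp}(q)=i\,q\cdot b+O(|q|^2),\qquad \widehat{g'^\sharp}(q)=i\,q\cdot b'+O(|q|^2).$$

The periodic function $\widehat{g'^\sharp}/\lambda$ is smooth off $\mathbb L^*$ and is $O(1/|q|)$ near $0$. In dimension three it is therefore square integrable. So it equals $\hat a$ for some $a\in\ell^2$, and $a-p*a=g'^\sharp$. By (9),
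$$A\,B^{-1}(g'+Ja)=g'-Jg'^\sharp+J(a-p*a)=g'.$$
Since $B^{-1}(g'+Ja)\in H^1\subset X$, Lemma 3 gives
$$Wg'=B^{-1}(g'+Ja). \tag{12}$$
Pair this with $g(\cdot-R)$. By symmetry and periodicity of $B$, we have $(g(\cdot-R),B^{-1}Ja)=\sum_{R'}g^\sharp(R'-R)\,a(R')$. Parseval's identity now gives the exact formula
$$\boxed{\ \big(g(\cdot-R),Wg'\big)=\big(g(\cdot-R),B^{-1}g'\big)+\Big\langle e^{iq\cdot R}\ \frac{\overline{\widehat{g^\sharp}(q)}\ \widehat{g'^\sharp}(q)}{\lambda(q)}\Big\rangle\ } \tag{13}$$
The first term on the right is exponentially small in $R$, by Lemma 1.

### Step 4. Read off the asymptotics

Write $\check r(x)=(2\pi)^{-3}\int e^{iq\cdot x}r(q)\,dq$, extended to tempered distributions.

**Lemma 4.** *Let $r$ be smooth on $\mathbb R^3\setminus\{0\}$, with $|\nabla^j r(q)|\lesssim|q|^{1-j}$ for $0\le j\le6$. Then on $\mathbb R^3\setminus\{0\}$, $\check r$ is a continuous function and $|\check r(x)|\lesssim|x|^{-4}$.*

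*Proof.* Fix $\zeta\in C_c^\infty$ equal to $1$ on the unit ball. For $t>0$, put $r_1=\zeta(\cdot/t)\,r$ and $r_2=r-r_1$. Then
$$\|r_1\|_1\lesssim t^4,\qquad \|\Delta^3r_2\|_1\lesssim\int_{|q|>t}|q|^{-5}\,dq\lesssim t^{-2}.$$
So $\check r_1$ and $|x|^6\check r_2$ are continuous functions, and $|\check r(x)|\lesssim t^4+t^{-2}|x|^{-6}$ for $x\neq0$. Take $t=1/|x|$. ∎

Choose $0\le\theta\in C_c^\infty$ with $\theta=1$ near $0$ and $\sum_{Q\in\mathbb L^*}\theta(\cdot+Q)=1$. For example, mollify the indicator of a reciprocal cell centered at $0$. By periodicity, the last term of (13) equals $\check D(R)$, where
$$D=\theta\,|\Omega|\,\frac{\overline{\widehat{g^\sharp}}\ \widehat{g'^\sharp}}{\lambda}.$$
This function is bounded, compactly supported and smooth off $0$. Compare it with
$$D_0(q)=4\pi\,\frac{(q\cdot b)(q\cdot b')}{q\cdot\epsilon_{\rm M}q}.$$

Near $0$, write $D-D_0$ over the common denominator $\lambda(q)\,q\cdot\epsilon_{\rm M}q$. This denominator is smooth and comparable to $|q|^4$. By (11) and Step 3, the numerator is smooth and $O(|q|^5)$. So $r=D-D_0$ satisfies the bounds of Lemma 4 near $0$, by the quotient rule. It also satisfies them away from $0$, because $D_0$ is homogeneous of degree $0$.

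A linear change of variables in $(4\pi/|q|^2)^\vee=1/|x|$ gives $(4\pi/q\cdot\epsilon_{\rm M}q)^\vee=\Phi_{\rm M}$. Hence $\check D_0=-b\cdot(\nabla^2\Phi_{\rm M})\,b'$. By (8), (13) and Lemma 4,
$$[C_{Rs,0s'}]_{\alpha\beta}=-b_{s\alpha}\cdot\nabla^2\Phi_{\rm M}(R)\,b_{s'\beta}+O(|R|^{-4}).$$
Since $\nabla^3\Phi_{\rm M}$ is homogeneous of degree $-4$, replacing $R$ by $R+\tau_s-\tau_{s'}$ in the main term costs $O(|R|^{-4})$. Finally, $C_{Rs,R's'}=C_{(R-R')s,0s'}$. This proves (b). ∎

## 5. The constants agree with those of [1]

This section is not needed for the proof. For a function on $\mathbb R^3$, put $\hat g(\xi)=\int e^{-i\xi\cdot x}g(x)\,dx$. In [1, Section 6], the constants are determined from the Bloch matrix $W_{QQ'}(q)$, $Q,Q'\in\mathbb L^*$, by the relations
$$W_{00}(q)\sim\frac{4\pi}{q\cdot\epsilon_{\rm M}q},\qquad \sum_Q\frac{W_{0Q}(q)}{W_{00}(q)}\,\hat g_{s\alpha}(q+Q)=i\big((Z_s^\star)^{\mathsf T}q\big)_\alpha+O(|q|^2) \tag{14}$$
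as $q\to0$. We check that our matrices satisfy (14).

Let $\psi=B^{-1}e_0$. Then $\hat\psi$ is smooth and $\hat\psi(0)=|\Omega|\sum p=|\Omega|$. Since $g^\sharp(R)=(g,\psi(\cdot-R))$, Poisson summation gives, for Schwartz $g$,
$$|\Omega|\,\widehat{g^\sharp}(q)=\sum_Q\overline{\hat\psi(q+Q)}\,\hat g(q+Q).$$
Formula (12) holds, with the same proof, for all Schwartz $g'$ whose Fourier transform vanishes near $\mathbb L^*$. Since $B^{-1}$ is bounded on $L^2$, it yields
$$W_{QQ'}(q)=\frac{\hat\psi(q+Q)\,\overline{\hat\psi(q+Q')}}{|\Omega|\,\lambda(q)}+O(1),$$
uniformly in $Q,Q'$. With (11), this gives the first relation in (14). The sum in the second relation equals
$$|\Omega|\,\widehat{g_{s\alpha}^\sharp}(q)\big/\,\overline{\hat\psi(q)}+O(|q|^2)=i\,q\cdot b_{s\alpha}+O(|q|^2),$$
as required. So $\epsilon_{\rm M}$ and $Z_s^\star$ are the macroscopic dielectric matrix and the Born effective charges of [1].

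## Appendix. Proof of (7)

Let $\mathcal V$ be the Banach space of real, bounded, continuous functions in $X$, with norm $\|V\|=\|V\|_X+\|V\|_\infty$.

First, $W$ maps real functions in $L^1\cap L^\infty$ boundedly into $\mathcal V$. Indeed, such a function $g$ lies in $L^{6/5}\subset X^*$, so $u=Wg\in X\subset L^6$. The equation $Au=g$ gives
$$u=Y*\big(u+2\pi(g-Ku)\big)\in L^{6/5}*L^6,$$
so $u$ is bounded and continuous.

Next we show that, for small $V,V'\in\mathcal V$,
$$\|N(V)-N(V')\|_{L^1\cap L^\infty}\lesssim(\|V\|+\|V'\|)\,\|V-V'\|. \tag{15}$$
Put $V_x=V$ if $T>0$, and $V_x=V-V(x)$ if $T=0$. In the second case, subtracting a small constant from $V$ changes neither $\rho(V)$, because of the gap, nor $KV$, because $K1=0$. So it does not change the continuous function $N(V)$. Hence in both cases
$$N(V)(x)=N(V_x)(x).$$
Define
$$[V](x)=\Big(\int k(x-y)\,|V_x(y)|^2\,dy\Big)^{1/2}.$$
Then $\|[V]\|_2+\|[V]\|_\infty\lesssim\|V\|$; when $T=0$, the $L^2$ bound comes from (2).

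In the formula (4) for $N(V_x)(x)$, replace the three occurrences of $V_x$ by $V'_x$ one at a time. Use $\|G_z^{V_x}-G_z^{V'_x}\|\lesssim\|V-V'\|_\infty$, the Cauchy–Schwarz inequality and (3). This gives the pointwise bound
$$|N(V)-N(V')|\lesssim\big([V]+[V']\big)\,[V-V']+\|V-V'\|_\infty\,[V]\,[V'],$$
which implies (15).

For small $V\in\mathcal V$, equation (1) is equivalent to $V=W(N(V)-\nu^d)$. We have $N(0)=0$ and $\|\nu^d\|_{L^1\cap L^\infty}\lesssim\|d\|_{\ell^1}$. So by (15), for small $d$, the right side is a contraction on a ball of radius $O(\|d\|_{\ell^1})$ in $\mathcal V$. Its fixed point is a small solution of (1), hence is $V^d$. Finally,
$$V^d+W\nu^d=WN(V^d)=O(\|d\|_{\ell^1}^2)\quad\text{in }\mathcal V.\qquad∎$$
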